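# Sign-changing eigenvectors and universal nonlinear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a second order elliptic operator $L$ on a bounded domain of dimension $n\ge2$ and a smooth function $f$ with $\sup f'=+\infty$, such as $u^2$, $u^3$ or $e^u$. We determine the singularities of finite multiplicity of $F(u)=Lu-f(u)$. If $L$ is symmetrizable, every gradient singularity occurs, in every corank. If the drift of $L$ has nonzero curl, every singularity occurs. Likewise, by varying only $g$, the equation $u_\tau+Lu=f(u)+g(x)$ reproduces, up to a small error, every gradient field in the first case and every vector field in the second. For symmetrizable $L$ and Ambrosetti-Prodi nonlinearities, the second eigenvalue is the exact border between at most two preimages and no bound at all.

**MSC-class:** 35J61, 35B32, 37L10, 58K05.

## 1. Introduction and main results

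Let $\Omega\subset\mathbb R^n$ be a smooth, bounded domain. For a finite $q>\max\{n,2\}$, set $X=W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ and $Y=L^q(\Omega)$. The geometric study of semilinear operators from $X$ to $Y$ begins with the following result ([AP], [BP]), in which $\lambda_1<\lambda_2\le\dots$ are the Dirichlet eigenvalues.

**Theorem 1 (Ambrosetti-Prodi).** *Let $f$ be smooth and strictly convex, with $-\infty<\inf f'<\lambda_1<\sup f'<\lambda_2$. After homeomorphic changes of variables in $X$ and $Y$, the map $u\mapsto-\Delta u-f(u)$ becomes $(z,t)\mapsto(z,t^2)$.*

The theorem suggested a program: identify the singularities of such maps and assemble them into global normal forms (see [ChT], [R]). Church, Dancer and Timourian obtained a global cusp for $f(u)=\lambda u-u^3$ with $\lambda$ slightly above $\lambda_1$ ([CDT]). Sirakov, Tomei and Zaccur obtained folds for operators in non-divergence form ([STZ]). Calanchi and Tomei then traced these folds to the positivity of an eigenvector of the linearization ([CT]).

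Much less is known once this positivity is lost. McKean and Scovel studied $-u''+u^2/2$ on an interval ([MS]). There kernels are lines, and Gómez Ardila showed that the singularities are of Morin type, of arbitrary order ([G]). For partial differential operators, Calanchi, Tomei and Zaccur found cusps under mild hypotheses ([CTZ]). We show that, for $n\ge2$, a single superlinear map already contains all the singularities compatible with the presence or absence of a variational structure.

Throughout, $f\in C^\infty(\mathbb R)$ and
$$Lu=-\operatorname{div}(A\nabla u)+\beta\cdot\nabla u+c_0u,\qquad F:X\to Y,\quad F(u)=Lu-f(u).$$
The coefficients are smooth on $\overline\Omega$ and $A$ is symmetric, positive definite. We consider two hypotheses on the 1-form $\omega=A^{-1}\beta\cdot dx$.

- **(Var)** $\omega=d\theta$ is exact. Then $L$ is symmetric for $\langle u,v\rangle=\int_\Omega uv\,e^{-\theta}dx$.
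- **(Rot)** $d\omega$ is not identically zero.

The Laplacian satisfies (Var). On a simply connected domain one of the two hypotheses always holds.

We describe singularities by a local version of the fibers and heights of [BP] and [CT]. Let $G:X\to Y$ be a smooth germ between Banach spaces with $G(0)=0$. A *frame* for $G$ is a pair of bounded linear maps $\pi:X\to\mathbb R^d$, $e:\mathbb R^d\to Y$ for which $(v,h)\mapsto(DG(0)v-eh,\pi v)$ is an isomorphism. For small $t\in\mathbb R^d$, the equations
$$G(v(t))=e\,h(t),\qquad \pi v(t)=t \tag{1}$$
define the *fiber* $v(t)$ and the *height* $h(t)\in\mathbb R^d$. Small zeros of $G$ correspond to small zeros of $h$, regular ones to regular ones, and $\operatorname{Ker}DG(0)\simeq\operatorname{Ker}Dh(0)$. The height of $F$ at $u$ is that of $v\mapsto F(u+v)-F(u)$.

Under (Var) we use only *symmetric* frames, for which $\pi$ is the adjoint of $e$. Then $h$ is the gradient of the energy restricted to the fiber.

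Let $\mathcal P=\mathcal P_{d,m}$ be the space of polynomial maps $p:\mathbb R^d\to\mathbb R^d$ of degree at most $m$ with $p(0)=0$. Under (Var), we require them to be gradients. For $V\in L^\infty(\Omega)$, let $\nu(V)$ be the total algebraic multiplicity of the eigenvalues of $L-V$ on the imaginary axis.

We call $F$ *$(d,m)$-universal* if there are a frame and a smooth family $u_p\in C_c^\infty(\Omega)$, for $p$ near $0$ in $\mathcal P$, with the following properties.

- **(u-1)** The height of $F$ at $u_p$ is $h_p(t)=p(t)+O(|t|^{m+1})$.
- **(u-2)** $\nu(f'(u_0))=d$.

**Theorem 2.** *Let $n\ge2$ and suppose (Var) or (Rot). Given $a\in\mathbb R$, $d\ge1$ and $m\ge2$, there is $b=b(\Omega,L,a,d,m)$ such that $F$ is $(d,m)$-universal for every smooth $f$ with*
$$\inf f'<a,\qquad \sup f'>b .$$
*In particular, if $\sup f'=+\infty$, then $F$ is $(d,m)$-universal for all $d$ and $m$.*

There is no hypothesis of convexity, growth or genericity. In the consequences below, $\Omega$, $L$ and $f$ stay fixed.

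**Theorem 3.** *Let $n\ge2$, suppose (Var) or (Rot), and let $\sup f'=+\infty$. Let $d\ge1$.*

*(1) Under (Rot), let $P:(\mathbb R^d,0)\to(\mathbb R^d,0)$ be a germ of finite multiplicity with $DP(0)=0$. At some point, the height of $F$ is $P$ multiplied by an invertible smooth matrix function. Under (Var), let $\Phi$ be a function germ on $(\mathbb R^d,0)$ with zero 2-jet and finite Milnor number. At some point, the height of $F$ is the gradient of a function which equals $\Phi$ in suitable coordinates.*

*(2) There are smooth $g$ for which $F(u)=g$ has arbitrarily many regular solutions. No homeomorphic changes of variables turn $F$ into $(z,t)\mapsto(z,P(t))$ for a polynomial map $P:\mathbb R^k\to\mathbb R^k$.*

*(3) Let $Z$ be a $C^1$ vector field on $\mathbb R^d$, a gradient under (Var). Let $D$ be a closed ball and $\epsilon>0$. There are $g\in C^\infty(\overline\Omega)$, $\gamma>0$, a $C^1$ embedding $\Psi:D\to X$ and a field $\tilde Z$, with $\|\tilde Z-Z\|_{C^1(D)}<\epsilon$, such that $\Psi$ takes the trajectories of $\gamma\tilde Z$ to solutions of $u_\tau+Lu=f(u)+g$.*

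In corank one we find the exact threshold. Here $n\ge1$, and the $\lambda_k$ are the eigenvalues of $L$.

**Theorem 4.** *Suppose (Var). Let $f(s)/s$ have finite limits $a$ at $-\infty$ and $b$ at $+\infty$, with $a<\lambda_k<b$ for some $k\ge2$. Then $F$ is $(1,m)$-universal for every $m$, and the conclusions of Theorem 3 (2) hold.*

*In particular, let $f$ be strictly convex, with $f'$ bounded and $\inf f'<\lambda_1$. If $\sup f'\le\lambda_2$, every point has at most two preimages. If $\sup f'>\lambda_2$, the number of preimages is unbounded.*

The closest results come from dynamics. Poláčik realized arbitrary jets of vector fields on center manifolds of scalar parabolic equations ([P1]; see the survey [P2]). Prizzi and Rybakowski did so on any domain ([PR]), and Dancer and Poláčik for homogeneous equations on suitable domains ([DP]). In these works the nonlinearity is chosen to fit the target. Vakulenko keeps the nonlinearity fixed, but treats systems and also varies the diffusion coefficients ([V]). Here the equation is scalar and only the right hand side is free.

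The proof of Theorem 2 has three ingredients. First, in finite dimension the maps $\eta\mapsto M\eta+(\eta_1^2,\dots,\eta_N^2)$ produce all jets as the matrix $M$ varies (Lemma 1). Reduction to quadratic equations is a classical device, used in [V] as well.

Second, a function which oscillates rapidly between two values produces any intermediate potential (Lemma 2). Convex combinations of derivatives of $f$ appear in [MST], and two-valued functions in [CTZ].

The third and main step, Proposition 1, builds a potential $V\ge a$ with a large kernel, on which $F$ resembles the quadratic model whatever $f$ is. We need the products of kernel elements to be independent. This is Arnold's transversality hypothesis ([CdV]), known in realization theory as the Poláčik condition. We also need their triple products to be almost diagonal. Since $f'$ may be bounded below, we cannot confine eigenfunctions by a high barrier as in [PR]. We confine them by high angular momentum.

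We do not treat forms $\omega$ which are closed but not exact, and we do not estimate $b$.

## 2. Proof of Theorem 2

Fix $d$ and $m$. Under (Var), all maps in the families below are gradients, and all frames and matrices $M$ are symmetric. For differential operators, $\pi$ is always given by integration against continuous functions.

### 2.1 Flat points

Let $G_\alpha$ be a smooth family of germs with $G_\alpha(0)=0$, depending on finitely many parameters. We say that $\alpha_0$ is a *flat point* if, for some $d$-dimensional frame, the map
$$\alpha\mapsto j^mh_\alpha\in\mathcal P$$
vanishes and is a submersion at $\alpha_0$. Here $j^m$ is the Taylor polynomial at $0$, and $j^mh_\alpha$ depends only on $j^mG_\alpha$. The following facts are immediate from (1) and the implicit function theorem.

- **(f-1)** A flat point persists, slightly displaced, under $C^1$-small perturbations of the map $\alpha\mapsto j^mh_\alpha$.
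- **(f-2)** Let $H$ be the height of $G$ for $(\pi,e)$ and let $(\pi',e')$ be a frame for $H$. Then $(\pi'\pi,ee')$ is a frame for $G$, with the same height as that of $H$. Thus a flat point of $H_\alpha$ is a flat point of $G_\alpha$.
- **(f-3)** The height of $\delta^{-j}G(\delta\,\cdot)$ is $\delta^{-j}h(\delta\,\cdot)$, so scaling preserves flat points.

### 2.2 Quadratic maps in finite dimension

Set $Q_0(\eta)=(\eta_1^2,\dots,\eta_N^2)$.

**Lemma 1.** *There are $N$ and $\varepsilon\in(0,1/N)$ with the following property. If the coefficients of a homogeneous quadratic map $Q:\mathbb R^N\to\mathbb R^N$ are within $2\varepsilon$ of those of $Q_0$, then the family $G_M(\eta)=M\eta+Q(\eta)$ has a flat point $M_*$.*

*Under (Rot), given any invertible matrix $\Gamma$, we may also require that $N-d$ eigenvalues of $\Gamma^{-1}M_*$ have positive real part.*

*Proof.* Take variables $y=(y_\mu)\in\mathbb R^k$, indexed by the multi-indices $\mu\in\mathbb N^d$ with $1\le|\mu|\le m$. Call $t_1,\dots,t_d$ those with $|\mu|=1$. For $|\mu|\ge2$, fix a factorization $t^\mu=t_it^{\mu'}$ and set $\xi_\mu(y)=y_\mu-t_iy_{\mu'}$. The $\xi_\mu$ all vanish exactly when $y_\mu=t^\mu$ for all $\mu$. Write $p=\sum p_\mu t^\mu\in\mathcal P$.

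*Case (Var).* Add multipliers $z_\mu$ and define, for $x=(y,z)$,
$$\mathcal E_p(x)=\sum_{|\mu|\ge2}z_\mu\xi_\mu(y)+\sum_\mu\frac{(p_\mu\cdot t)\,y_\mu}{|\mu|+1}.$$
The coordinates $t$ give a symmetric frame for $\nabla\mathcal E_p$. On the fiber, $y_\mu=t^\mu$ and $\mathcal E_p=\int_0^1p(st)\cdot t\,ds$. Hence the height is exactly $p$, and $p=0$ is flat.

Write $\nabla\mathcal E_p(x)=M_px+\nabla C(x)$, where $C$ is a cubic form independent of $p$. Cubes of linear forms span the cubic forms, so $C=\frac13\sum_{i=1}^Nl_i^3$. Adding pairs $l,-l$, we may assume that $\iota=(l_1,\dots,l_N)$ is injective. Let $\Pi$ be the orthogonal projection onto $(\operatorname{Ran}\iota)^\perp$, and let $\pi$ be the left inverse of $\iota$ with $\pi\Pi=0$.

For $M=\pi^TM_p\pi+\Lambda\Pi$, the map $M\eta+Q_0(\eta)$ has the frame $(\pi,\pi^T)$. Its fiber $\iota x+w$ and its height $H$ satisfy
$$\Lambda w+\Pi Q_0(\iota x+w)=0,\qquad H(x)=M_px+\iota^TQ_0(\iota x+w).$$
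As $\Lambda\to\infty$, we have $w\to0$ and $H\to\nabla\mathcal E_p$ with all derivatives. By (f-1) and (f-2), there is a flat point for large $\Lambda$. It persists for $Q$ near $Q_0$.

*Case (Rot).* Let $N=3k(3k+1)/2$. Choose linear forms $l_1,\dots,l_N$ on $\mathbb R^{3k}$ whose squares are a basis of the quadratic forms, and let $\tilde E\subset\mathbb R^N$ be the range of $(l_1,\dots,l_N)$. Seen as a linear map on symmetric tensors, $Q_0$ is injective on $\operatorname{Sym}^2\tilde E$. For small $\varepsilon$ so is $Q$, and hence so is $\tilde Q=\Gamma^{-1}Q$. Therefore
$$\mathcal N=\{s\in\operatorname{Sym}^2\tilde E:\ \tilde Qs\in\tilde E\}$$
has dimension at most $3k$.

Squares span $\operatorname{Sym}^2\tilde E$ and $N\ge6k$. So a generic basis $v_1,\dots,v_{3k}$ of $\tilde E$ has squares which are independent modulo $\mathcal N$. Complete them to a basis of the quotient by products $v_iv_j$. The omitted products form a graph with $3k$ vertices and at most $3k$ edges. By Turán's theorem, it has $k$ pairwise nonadjacent vertices. Let $E$ be their span. Then $\tilde Q$ is injective on $\operatorname{Sym}^2E$, and its image meets $E$ only at $0$.

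Consequently, every quadratic map of $E$ equals $\Pi\tilde Q|_E$ for some projection $\Pi$ onto $E$. Use the $y_\mu$ as coordinates on $E$. The map
$$H_p(y)=\Big(\sum_\mu p_\mu y_\mu,\ (\xi_\mu(y))_{|\mu|\ge2}\Big)$$
has height exactly $p$ in the frame given by $t$. Choose $\Pi$ so that $H_p(y)=M_py+\Pi\tilde Q(y)$, and set $M'=M_p\Pi+\Lambda(I-\Pi)$.

As before, the height of $M'\eta+\tilde Q(\eta)$, in the frame formed by $\Pi$ and the inclusion of $E$, tends to $H_p$ as $\Lambda\to\infty$. We obtain a flat point with $p$ small. There $M'$ has $N-k$ eigenvalues equal to $\Lambda$ and $k-d$ eigenvalues near $1$. Take $M_*=\Gamma M'$. ∎

### 2.3 Mixing the values of $f$

For $c=(c_1,\dots,c_m)\in L^\infty(\Omega)^m$, set
$$G_c(v)=Lv-\sum_{j=1}^m c_jv^j/j!\,.$$
Let $\mathbf f=(f',\dots,f^{(m)})$. Then $G_{\mathbf f(u)}$ is the $m$-jet of $v\mapsto F(u+v)-F(u)$.

**Lemma 2.** *Let $s_0,\dots,s_l\in\mathbb R$. Let $\chi_i(\alpha)\in L^\infty(\Omega)$ be polynomial in $\alpha$, nonnegative and of sum $1$ for $\alpha$ near $\alpha_0$. Set $c(\alpha)=\sum\chi_i(\alpha)\mathbf f(s_i)$. If $\alpha_0$ is a flat point of $G_{c(\alpha)}$ and $\nu(c_1(\alpha_0))=d$, then $F$ is $(d,m)$-universal.*

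*Proof.* For large $\lambda$, the operator $\mathcal R=(L+\lambda)^{-1}:Y\to C^1(\overline\Omega)$ is compact. Hence, if $c_j^k\to c_j$ weak-$*$ in $L^\infty$, the operators $v\mapsto\mathcal R(c_j^kv)$ converge in norm on $C^1(\overline\Omega)$.

After applying $\mathcal R$, system (1) for $G_c$ becomes an equation in the Banach algebra $C^1(\overline\Omega)$. It involves $c$ only through these operators. So frames persist, and $j^mh$ is a smooth function of the operators. The resolvents of $L-c_1^k$ also converge in norm, and their imaginary eigenvalues stay bounded by the energy estimate. Thus $\nu$ is upper semicontinuous.

We conclude from (f-1) that a flat point with $\nu=d$ survives any approximation in which $c(\alpha)$ and $\partial_\alpha c(\alpha)$ converge weak-$*$, with $\partial_\alpha^2c$ bounded. In particular, after mollifying, we may assume that the $\chi_i$ are smooth on $\overline\Omega$.

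Take a smooth $1$-periodic function $\sigma$ with $\sigma(y_i)=s_i$ at some points $y_i$. Take positive smooth probability densities $\varrho_i$ on $\mathbb R/\mathbb Z$ concentrated near $y_i$, and a cutoff $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. As the densities concentrate and $\zeta\to1$, the family
$$\bar c(\alpha)(x)=\sum_i\chi_i(\alpha)(x)\int_0^1\mathbf f\big(\zeta(x)\sigma(y)\big)\varrho_i(y)\,dy$$
approximates $c(\alpha)$ in the above sense. Fix these data so that $\bar c$ has a flat point with $\nu=d$.

Let $\Upsilon(x,\alpha,\cdot)$ be the inverse of $y\mapsto\int_0^y\sum_i\chi_i(\alpha)(x)\varrho_i$, and set
$$u^k_\alpha(x)=\zeta(x)\,\sigma\big(\Upsilon(x,\alpha,kx_1)\big).$$
Then $\mathbf f(u^k_\alpha)$ is a fixed smooth function of $(x,\alpha,kx_1)$. It is $1$-periodic in the last variable, with mean $\bar c(\alpha)(x)$. It therefore approximates $\bar c(\alpha)$ in the required sense as $k\to\infty$. Fix a large $k$ and take a local section $p\mapsto\alpha(p)$ of the jet map through the flat point. Then $u_p=u^k_{\alpha(p)}$ satisfies (u-1) and (u-2). ∎

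### 2.4 Potentials in $\mathbb R^n$

An array $T_{ijk}$, $1\le i,j,k\le N$, is *$\varepsilon$-diagonal* if $T_{iii}>0$ and
$$|T_{ijk}|<\varepsilon\,(T_{iii}T_{jjj}T_{kkk})^{1/3}\quad\text{unless } i=j=k .$$
This is an open condition. By Hölder's inequality, it is preserved by positive linear combinations. If $\int\psi_i\psi_j\psi_k$ is $\varepsilon$-diagonal and $\varepsilon<1/N$, the $\psi_i$ are independent: normalize $T_{iii}=1$ and test a relation against $\psi_j^2$, where $j$ carries the largest coefficient.

Let $B$ be the unit ball and $\mathcal H$ the completion of $C_c^\infty(\mathbb R^n)$ for the norm $\|\psi\|^2=\int|\nabla\psi|^2+\int_B|\psi|^2$. For a bounded $W$ vanishing outside $B$, the space
$$K=K(W)=\{\kappa\in\mathcal H:\ -\Delta\kappa=W\kappa\}$$
has finite dimension. Let $\Theta$ be an antisymmetric matrix with either $\Theta=0$ or $\Theta_{12}\ne0$. It defines the antisymmetric form $J(\kappa,\kappa')=\int(\Theta x\cdot\nabla\kappa)\,\kappa'$.

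**Lemma 3.** *Given $N$ and $\varepsilon$, there is such a $W\ge0$, bounded away from zero on $\Sigma=\{W>0\}$, with the following properties.*

- **(w-1)** *Every $\kappa\in K$ satisfies $|\kappa|+|\nabla\kappa|=O(|x|^{-n-4})$ at infinity.*
- **(w-2)** *For a basis $\kappa_i$ of $K$, the products $\kappa_i\kappa_j$, $i\le j$, are independent on $\Sigma$.*
- **(w-3)** *For some $\psi_1,\dots,\psi_N\in K$, both $\int\psi_i\psi_j\psi_k$ and $\int W\psi_i\psi_j\psi_k$ are $\varepsilon$-diagonal.*
- **(w-4)** *$J$ vanishes on $E\times E$, where $E$ is the span of the $\psi_i$. If $\Theta\ne0$, then $J(\psi,\cdot)\ne0$ on $K$ for every nonzero $\psi\in E$.*

*Proof for $n\ge3$.* Write $x=(y,z)\in\mathbb R^3\times\mathbb R^{n-3}$, and call a function *invariant* if it depends only on $(|y|,z)$. Let $\mathcal Y_\ell$ be the spherical harmonics of degree $\ell$ in the variable $y/|y|$. Fix an even $\ell\ge6$ for which Lemma 4 in the Appendix holds.

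Consider bounded invariant $W$, vanishing outside $B$ and bounded away from zero on $B$. For $0\ne Y\in\mathcal Y_\ell$, minimize $\int|\nabla(RY)|^2/\int W(RY)^2$ over invariant $R$. The problem does not depend on $Y$. Its minimum is a simple eigenvalue, with $R>0$ on the connected set $\{y\ne0\}$. Scale $W$ so that the minimum is $1$. Among all such $W$, choose one for which $\dim K(W)$ is least.

We claim that $K=R\,\mathcal Y_\ell$. Otherwise $K$ contains some $\kappa'=R'Y'\neq0$, with $R'$ invariant and $Y'\in\mathcal Y_{\ell'}$, $\ell'\ne\ell$. Suppose $R'^2$ were a multiple of $R^2$ on $B$. Then $R'=cR$ there. The equations for $R$ and $R'$ differ by a nonzero multiple of $|y|^{-2}$, so $c=0$. Then $\kappa'$ would be harmonic, hence zero.

Thus some bounded invariant $U$, vanishing outside $B$, satisfies $\int UR^2=0\ne\int UR'^2$. By the first equality, the rescaled potentials have the form $W_s=(1+O(s^2))(W+sU)$. By minimality, $\dim K(W_s)\ge\dim K(W)$. Hence $K(W_s)\to K(W)$, and we may choose $\kappa_s\in K(W_s)$ tending to $\kappa'$. Divide the identity $\int(W_s-W)\kappa_s\kappa'=0$ by $s$ and let $s\to0$. We get $\int U\kappa'^2=0$, a contradiction. The claim follows.

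Outside $B$, the function $RY$ is harmonic and its multipole expansion has only degrees $\ge\ell$. This gives (w-1). Lemma 4 (i) gives (w-2).

The integrals in (w-3), for $\psi_i=RY_i$, are positive multiples of $\int_{S^2}Y_iY_jY_k$. In $J(RY,RY')$, the terms which mix $y$ and $z$ are odd in $y$, and those involving only $z$ are divergences. So if $\Theta\neq0$, then $J$ is a nonzero multiple of $\int_{S^2}Y'\partial_\varphi Y$, where $\varphi$ is the angle about some axis. The kernel of this form is spanned by one zonal harmonic $Y_0$. Now Lemma 4 (ii) gives (w-3) and (w-4).

*Proof for $n=2$.* Use coordinates $x=e^{s+i\varphi}$ and take $W=e^{-2s}w(s)$. For an integer $\ell\ge1$, the function $R(s)e^{\pm i\ell\varphi}$ lies in the complexification of $K$ exactly when $R\in H^1(\mathbb R)$ and $-R''-wR=-\ell^2R$. A radial element of $K$ is a *resonance*: a solution of $-R''=wR$ which is constant near both ends.

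The well $\vartheta^21_{[-1,1]}$, for $\pi/2<\vartheta<\pi$, has no resonance and exactly two eigenvalues $-\sigma_0^2<-\sigma_1^2$. Here $\sigma_0<\vartheta$ and $\sigma_1=\vartheta|\cos\xi|$, where $\xi=\vartheta\sin\xi$. As $\xi$ goes from $\pi/2$ to $2\pi/3$, the ratio $\sigma_1/\sigma_0$ goes from $0$ to more than $1/2$. After scaling, we obtain a square well $w_*$ with eigenvalues $-4,-1$ and no resonance.

Take an integer $k\ge10$ with $k^2\ge4\max w_*$. For $j=1,\dots,N$, set $\ell_j=k^j$ and $w_j(s)=\ell_j^2w_*(\ell_js)$. Let $\mathcal L=\bigcup_j\{\ell_j,2\ell_j\}$. The well $w_j$ has normalized eigenfunctions $R^0_{2\ell_j}>0$ and $R^0_{\ell_j}$, the latter odd. Their squares are independent on the well. So there are bounded $U_\ell$ supported in it with $\int U_\ell(R^0_{\ell'})^2=\delta_{\ell\ell'}$ for $\ell,\ell'\in\{\ell_j,2\ell_j\}$. Set
$$w(s)=\sum_j\big(w_j+\alpha_{\ell_j}U_{\ell_j}+\alpha_{2\ell_j}U_{2\ell_j}\big)(s+j\Lambda).$$

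Let $\Lambda\to\infty$. By Dirichlet-Neumann bracketing, the eigenvalues below $-1/2$ converge to those of the separate wells, uniformly for small $\alpha$. The Jacobian of the limiting eigenvalues at $\alpha=0$ is $-I$. By Brouwer's theorem, there are $\alpha(\Lambda)\to0$ for which these eigenvalues are exactly $-\ell^2$, $\ell\in\mathcal L$. The limits are simple, so the translated eigenfunctions $R_\ell$ converge to $R_\ell^0$ in $H^1$.

There is no resonance for large $\Lambda$. Indeed, a solution which enters a well with $R'/R$ small leaves it with $|R'/R|$ bounded away from zero. After a long gap, $R'/R$ is small again. By induction, a solution which is constant on the far left leaves the last well with nonzero slope.

Thus $K$ is spanned by the real and imaginary parts of $R_\ell e^{i\ell\varphi}$, $\ell\in\mathcal L$, and (w-1) holds. Expanding in base $k$, we see that a nonzero frequency $\pm\ell\pm\ell'$ determines its two terms. The products of frequency zero are the $R_\ell^2$. They are independent on the wells, because their integrals against the translated $U_{\ell'}$ tend to $\delta_{\ell\ell'}$. This proves (w-2).

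Set $\psi_j=R_{\ell_j}\cos\ell_j\varphi+R_{2\ell_j}\cos2\ell_j\varphi$. The only relations $\ell+\ell'=\ell''$ in $\mathcal L$ are $\ell_j+\ell_j=2\ell_j$. So both arrays in (w-3) are exactly diagonal, with entries
$$\tfrac{3\pi}2\int e^{2s}R_{\ell_j}^2R_{2\ell_j}\,ds,\qquad \tfrac{3\pi}2\int wR_{\ell_j}^2R_{2\ell_j}\,ds .$$
To the right of the $j$-th well we have $\ell_j^2-w\ge4$. By the maximum principle, both eigenfunctions are $O(e^{-2(s+j\Lambda)})$ there. We may therefore translate and pass to the limit, and both entries are positive for large $\Lambda$. Finally, the $\psi_j$ are even in $\varphi$ and $\partial_\varphi$ is an automorphism of $K$. This gives (w-4). ∎

### 2.5 Potentials in $\Omega$

We first normalize $L$. It is the Laplace-Beltrami operator of the metric $A^{-1}$, with the sign changed, plus a vector field and a function. The form $\omega$ differs from the dual of that field by an exact form. Hence (Var) and (Rot) do not depend on coordinates. After a diffeomorphism of $\mathbb R^n$, we may assume that $0\in\Omega$ and $A=I+O(|x|^2)$. Under (Rot) we may also assume that $d\omega(0)$ has a nonzero $dx_1\wedge dx_2$ component.

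Passing to $\tilde L=e^{-\theta/2}Le^{\theta/2}$ replaces $\omega$ by $\omega-d\theta$. Under (Var), let $\theta$ be a primitive of $\omega$. Under (Rot), let $\theta$ be the quadratic polynomial which removes the constant term and the symmetric linear term of $\omega$. In both cases take $\theta(0)=0$. The coefficients of $\tilde L$, again called $A,\beta,c_0$, satisfy
$$A=I+O(|x|^2),\qquad\beta=\Theta x+O(|x|^2),\tag{2}$$
with $\Theta$ antisymmetric. Under (Var), $\beta=0$. Under (Rot), $\Theta_{12}\ne0$. In both cases set $\langle u,v\rangle=\int uv\,e^{-\theta}$, and let $L^*$ be the corresponding adjoint.

**Proposition 1.** *Suppose $a$ is not the real part of an eigenvalue of $L$, and let $0<\varepsilon<1/N$. There are a bounded $V\ge a$ and bases $\phi_1,\dots,\phi_N$ of $\operatorname{Ker}(L-V)$ and $\phi_1^*,\dots,\phi_N^*$ of $\operatorname{Ker}(L^*-V)$, equal under (Var), with the following properties.*

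*(i) Every matrix (every symmetric matrix, under (Var)) equals $(\langle U\phi_i,\phi_k^*\rangle)_{k,i}$ for some $U\in L^\infty(\Omega)$.*

*(ii) The array $\langle\rho\,\phi_i\phi_j,\phi_k^*\rangle$ is $\varepsilon$-diagonal for $\rho=1$ and for $\rho=V-a$.*

*(iii) The matrix $\Gamma=(\langle\phi_i,\phi_k^*\rangle)_{k,i}$ is invertible and $\nu(V)=N$.*

*Proof.* Take $W,K,E$ from Lemma 3. By (w-2), to each symmetric bilinear form $S$ on $K$ we may linearly assign a bounded $W_S$, vanishing outside $\Sigma$, with $\int W_S\kappa\kappa'=S(\kappa,\kappa')$. We look for
$$V(x)=a+r^{-2}W(x/r)+W_S(x/r).$$
For $S$ bounded and $r$ small, $V\ge a$.

Let $H_r=H^1_0(\Omega/r)\subset\mathcal H$. After rescaling, $\tilde L-V-z$ corresponds to the bilinear form on $H_r$
$$q_r(\psi,\chi)=\int A(rx)\nabla\psi\cdot\nabla\chi+r\,(\beta(rx)\cdot\nabla\psi)\chi+\big[r^2(c_0(rx)-a-z-W_S)-W\big]\psi\chi .$$
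In Steps 1 and 2 we allow complex values. The estimates are uniform for $S$ and $z$ in compact sets with $a+z\notin\sigma(L)$. By Poincaré's inequality,
$$r\|\psi\|_{L^2}\le C\|\psi\|\qquad(\psi\in H_r),\tag{3}$$
so the forms $q_r$ are uniformly bounded.

*Step 1: inversion away from $K$.* Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $0$. For $\kappa\in K$, set $\kappa_r(x)=\zeta(rx)\kappa(x)$. By (w-1), $\|\kappa_r-\kappa\|=O(r^3)$. The form $q_0(\psi,\chi)=\int\nabla\psi\cdot\nabla\chi-W\psi\chi$ vanishes when one argument lies in $K$. By (2), the coefficients of $q_r-q_0$ are $O(r^2(1+|x|^2))$.

Poincaré's inequality on balls gives $\|\psi\|_{L^2(|x|<\varrho)}\le C\varrho^{1+n/2}\|\psi\|$ for $\varrho\ge1$. Summing over dyadic annuli and using (w-1), we obtain
$$|q_r(\kappa_r,\psi)|+|q_r(\psi,\kappa_r)|\le Cr^2\|\kappa\|\,\|\psi\|.\tag{4}$$

Let $H_r'=\{\psi\in H_r:\int W\psi\kappa=0\text{ for all }\kappa\in K\}$. Since $\int W|\kappa|^2=\int|\nabla\kappa|^2$, this is a complement of the space of the $\kappa_r$, with uniformly bounded projections. We claim that, for small $r$, the restriction of $q_r$ to $H_r'$ has a uniformly bounded inverse.

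It is Fredholm of index zero. If the claim fails, there are $r\to0$, convergent parameters $S,z$, and unit vectors $\psi_r\in H_r'$ with $q_r(\psi_r,\cdot)\to0$ in the dual of $H_r'$. By (4), this convergence holds in the dual of $H_r$. Every weak limit of $\psi_r$ in $\mathcal H$ then lies in $K$ and is $W$-orthogonal to $K$, so it is zero. Hence $\psi_r\to0$ in $L^2(B)$.

Next, the functions $r^{1-n/2}\psi_r(x/r)$ are bounded in $H^1_0(\Omega)$. Every weak limit solves $(\tilde L-a-z)\psi=0$ in $\Omega\setminus\{0\}$. As $n\ge2$, a point has zero capacity. So the equation holds in $\Omega$ and the limit is zero. By Rellich's theorem, $r\|\psi_r\|_{L^2}\to0$. Therefore
$$q_r(\psi_r,\overline{\psi_r})=\int A(rx)\nabla\psi_r\cdot\nabla\overline{\psi_r}+o(1)$$
stays away from zero. This contradiction proves the claim.

*Step 2: the reduced form.* For $\kappa\in K$ there are unique $\hat\kappa,\check\kappa\in\kappa_r+H_r'$ with $q_r(\hat\kappa,H_r')=0$ and $q_r(H_r',\check\kappa)=0$. By (4), they differ from $\kappa_r$ by $O(r^2)$ in $\mathcal H$. By (3), they converge to $\kappa$ in $L^2(\mathbb R^n)$. Define a bilinear form on $K$ by
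$$m_r(S,z)(\kappa,\kappa')=r^{-2}q_r(\hat\kappa,\check\kappa').$$
The left kernel of $q_r$ consists of the $\hat\kappa$ with $\kappa$ in the left kernel of $m_r$. The right kernels correspond in the same way through $\check\kappa$.

By (4), $m_r=r^{-2}q_r(\kappa_r,\kappa_r')+O(r^2)$. Then (2), (w-1) and dominated convergence give
$$m_r(S,z)\longrightarrow S_0+J-S-zI .\tag{5}$$
Here $I$ is the $L^2$ product on $K$. The form $S_0$ is symmetric: it comes from $c_0(0)-a$ and the quadratic terms of $A$. The $m_r$ are holomorphic in $(S,z)$, so their derivatives converge too. Direct differentiation gives
$$\partial_Sm_r[\dot S](\kappa,\kappa')=-\int W_{\dot S}\,\hat\kappa\,\check\kappa'.\tag{6}$$

*Step 3: the choice of $S$.* Let $E'$ be the $L^2$-orthogonal complement of $E$ in $K$. For $\Lambda>0$, $\psi\in E$ and $\kappa,\kappa'\in E'$, define a form $m_*$ by
$$m_*(\psi,\cdot)=0,\qquad m_*(\kappa,\psi)=2J(\kappa,\psi),\qquad m_*(\kappa,\kappa')=(J+\Lambda I)(\kappa,\kappa').$$
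By (w-4), its antisymmetric part is $J$. So $m_*=S_0+J-S_*$ for a real symmetric $S_*$. The left kernel of $m_*$ is $E$. Its right kernel $E^*$ has a basis $\psi_i^*=\psi_i+O(1/\Lambda)$. Fix $\Lambda$ so large that $\int\psi_i\psi_k^*$ is invertible and the arrays in (w-3) remain $\varepsilon$-diagonal with $\psi_k^*$ in place of $\psi_k$.

Under (Rot), $E\cap E^*=0$, since an element of the intersection satisfies $J(\psi,\cdot)=0$. Hence every bilinear form on $E\times E^*$ is the restriction of a symmetric form on $K$. This says that $S\mapsto S_0+J-S$ is transversal at $S_*$ to the manifold of forms of corank $N$. Under (Var), $E^*=E$, and the same holds within the symmetric forms.

By (5), there are real $S_r\to S_*$ at which $m_r(\cdot,0)$ meets this manifold transversally. Take $S=S_r$. Choose bases $\kappa_i\to\psi_i$ and $\kappa_i^*\to\psi_i^*$ of the left and right kernels, equal under (Var), and set
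$$\phi_i(x)=e^{\theta/2}\hat\kappa_i(x/r),\qquad\phi_i^*(x)=e^{\theta/2}\check\kappa_i^*(x/r).$$
Transversality and (6) give (i).

The functions $\hat\kappa_i$ and $\check\kappa_i^*$ converge in $L^2$. They solve Dirichlet problems with uniformly bounded, uniformly elliptic coefficients. By local boundedness ([GT], Theorem 8.25), they are uniformly bounded, and so they converge in $L^3$. The two arrays in (ii), divided by $r^n$ and $r^{n-2}$, thus tend to $\int\psi_i\psi_j\psi_k^*$ and $\int W\psi_i\psi_j\psi_k^*$. This gives (ii) for small $r$. In the same way $\Gamma$ is invertible, so $0$ is a semisimple eigenvalue of $L-V$.

*Step 4: no other imaginary eigenvalue.* Let $(\tilde L-V)\psi=i\lambda\psi$, with $\lambda$ real and $\|\psi\|_{L^2}=1$. Note that $|x|^2|V|\le C$ and $|\beta|\le C|x|$, independently of $r$. Testing with $|x|^2\bar\psi$ and taking real parts gives $\||x|\nabla\psi\|_{L^2}\le C$. Testing with $\bar\psi$ and taking imaginary parts then gives $|\lambda|\le C_1$.

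Take a thin rectangle around the segment $[-iC_1,iC_1]$, on which $a+z\notin\sigma(L)$ and $\operatorname{Re}z<\Lambda$. The form $m_*-zI$ is block triangular. The only zero of its determinant in the rectangle is $z=0$, of order $N$. By (5) and Hurwitz's theorem, $\det m_r(S_r,\cdot)$ has exactly $N$ zeros there. They all lie at $0$, where the corank is $N$. This proves (iii). ∎

### 2.6 From potentials to nonlinear maps

**Proof of Theorem 2.** Increasing $a$, we may assume it is not the real part of an eigenvalue of $L$. Take $N,\varepsilon$ from Lemma 1 and $V,\phi_i,\phi_i^*$ from Proposition 1. Choose $b>\sup V$ so large that the array in (ii) is also $\varepsilon$-diagonal for $\rho=b'-V$, for every $b'\ge b$. None of these choices involves $f$.

Let $\inf f'<a$ and $\sup f'>b$. Along an interval on which $f'$ crosses $[a,b]$, we find $s_0,s_1$ with
$$a'=f'(s_0)<a,\qquad b'=f'(s_1)>b,\qquad f''(s_0)f''(s_1)>0 .$$
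The function
$$\rho=\frac{(b'-V)f''(s_0)+(V-a')f''(s_1)}{b'-a'}$$
is, up to sign, a positive combination of $b'-V$, $V-a$ and $1$. So $T_{ijk}=-\frac12\langle\rho\,\phi_i\phi_j,\phi_k^*\rangle$ is $\varepsilon$-diagonal up to sign. Multiply $\phi_i$ and $\phi_i^*$ by a common real factor so that $T_{iii}=1$. Then Lemma 1 applies to $Q_k(\eta)=\sum_{i,j}T_{ijk}\eta_i\eta_j$ and to the matrix $\Gamma$ of these bases. It yields a flat point $M_*$.

By (i), choose $U_M$ linear in $M$ with $\langle U_M\phi_i,\phi_k^*\rangle=-M_{ki}$. Set
$$\chi(M)=\frac{V+U_M-a'}{b'-a'},\qquad c(M)=(1-\chi(M))\,\mathbf f(s_0)+\chi(M)\,\mathbf f(s_1).$$
For small $M$ we have $0\le\chi\le1$. Also $c_1(M)=V+U_M$ and $c_2(0)=\rho$.

Consider the following $N$-dimensional frame for $G_{c(0)}$. The map $\pi$ gives the coordinates of the orthogonal projection onto the span of the $\phi_i$. The vector $eh$ is the element of the span of the $\phi_k^*$ with $\langle eh,\phi_k^*\rangle=h_k$. This frame is symmetric under (Var). The fiber of $G_{c(M)}$ is $\sum\eta_i\phi_i+O(|\eta|^2+|M||\eta|)$. Pairing (1) with $\phi_k^*$, we find the height
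$$H(M,\eta)=M\eta+Q(\eta)+O(|(M,\eta)|^3).$$
It is smooth, so $\delta^{-2}H(\delta M,\delta\eta)\to M\eta+Q(\eta)$ with all derivatives as $\delta\to0^+$. By (f-1)–(f-3), the family $G_{c(M)}$ has a flat point $\delta M_\delta$, with $M_\delta\to M_*$.

Under (Var), $\nu$ is the dimension of the kernel, which is $d$ at a flat point. Under (Rot), use (iii). Only $N$ eigenvalues of $L-V-\delta U_{M_\delta}$ can lie on the imaginary axis, namely those near $0$. Divided by $\delta$, they tend to the eigenvalues of $\Gamma^{-1}M_*$, by first order perturbation theory for a semisimple eigenvalue ([K]). So $N-d$ of them are off the axis, and again $\nu=d$. Lemma 2 completes the proof. ∎

## 3. The effect of universality

### 3.1 Singularities and preimages: Theorem 3 (1), (2)

Let $\mathfrak m$ be the ideal of germs vanishing at $0$. Under (Rot), finite multiplicity means that $\mathfrak m^m\subset(P_1,\dots,P_d)$ for some $m$. Take $p=\delta j^mP$ with $\delta>0$ small. The components of $h_p-\delta P$ lie in $\mathfrak m\cdot(P_1,\dots,P_d)$, so $h_p=(\delta I+O(|t|))P$.

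Under (Var), use Tougeron's theorem: a germ with finite Milnor number is determined, up to a change of coordinates, by its jet of some order $m+1$ ([AGV]). Take $p=\nabla j^{m+1}[\Phi(\delta\,\cdot)]$. This proves (1).

Now let $P\in\mathcal P_{d,m-1}$ and $p_\delta(t)=\delta^mP(t/\delta)$. Then $p_\delta\to0$ as $\delta\to0$. Since $h_p(t)$ is smooth in $(t,p)$, property (u-1) gives
$$\delta^{-m}h_{p_\delta}(\delta\,\cdot)\longrightarrow P\quad\text{in }C^1_{loc}(\mathbb R^d).\tag{7}$$
Take $d=1$ and $P$ with $m-1$ simple real roots. Then $g=F(u_{p_\delta})$ is smooth and has at least $m-1$ regular preimages. These are isolated points of $F^{-1}(g)$. On the other hand, the number of components of a level set of a polynomial map is bounded in terms of the degree and the dimension ([Mi]). This proves (2). ∎

### 3.2 The parabolic equation: Theorem 3 (3)

We pass from jets to vector fields by scaling, as in [P1]. Set $G_p(v)=F(u_p+v)-F(u_p)$ and $\mathcal A=DF(u_0)$. By (u-2), $0$ is the only imaginary eigenvalue of $\mathcal A$, and $Y=\operatorname{Ran}\mathcal A\oplus\operatorname{Ker}\mathcal A$.

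Apply the center manifold theorem ([H], [VI]) to the system $v_\tau=-G_p(v)$, $p_\tau=0$. It gives a locally invariant manifold of any prescribed finite smoothness, tangent to $\operatorname{Ker}\mathcal A\times\mathcal P$ and containing the equilibria $(0,p)$. Since $\pi$ is injective on $\operatorname{Ker}\mathcal A$, we may write it as $v=\Psi_p(t)$ with $t=\pi v$. The reduced field $Z_p$ satisfies
$$G_p(\Psi_p)=-D\Psi_p\,Z_p .$$
By this identity and elliptic regularity, we may regard $\Psi_p(t)$ as a $C^3$ function of $(t,p)$ with values in $X$.

Subtract the fiber equation $G_p(v_p)=eh_p$. With $w=\Psi_p-v_p\in\operatorname{Ker}\pi$, we get
$$\Big(\int_0^1DG_p(v_p+sw)\,ds\Big)w+D\Psi_p\,Z_p=-e\,h_p .\tag{8}$$
View the left side as a linear operator acting on $(w,Z_p)\in\operatorname{Ker}\pi\times\mathbb R^d$. It is an isomorphism onto $Y$ at $(t,p)=0$, hence nearby. Thus $Z_p(t)=\mathcal M(t,p)h_p(t)$ for a $C^1$ matrix function $\mathcal M$. The matrix $\mathcal M_0=\mathcal M(0,0)$ is invertible, because $eh\in\mathcal A(\operatorname{Ker}\pi)$ implies $h=0$.

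Under (Var), first replace the frame by $(C\pi,eC^T)$, with $C$ chosen so that $D\Psi_0(0)$ is an isometry for $\langle\cdot,\cdot\rangle$. This only reparametrizes $\mathcal P$ linearly. Pairing (8) with $\operatorname{Ker}\mathcal A$ then gives $\mathcal M_0=-I$.

Translate so that $0\notin D$. Approximate $Z$ in $C^1(D)$ by a polynomial field $P$ with $P(0)=0$, a gradient under (Var). Apply the above with $m>\deg P$, and use (7) for $\mathcal M_0^{-1}P$. Then $\tilde Z=\delta^{-m}Z_{p_\delta}(\delta\,\cdot)$ tends to $P$ in $C^1(D)$. For small $\delta$, take $g=F(u_{p_\delta})$, $\Psi=u_{p_\delta}+\Psi_{p_\delta}(\delta\,\cdot)$ and $\gamma=\delta^{m-1}$. ∎

### 3.3 The second eigenvalue: proof of Theorem 4

Choose a bounded $U\ge0$ concentrated near a point at which some $\lambda_k$-eigenfunction does not vanish. On the eigenspace, the form $\langle U\phi,\phi\rangle$ is close to a form of rank one, so its top eigenvalue is simple. For small $s>0$, the operator $L-sU$ therefore has a simple eigenvalue $\lambda(s)$ near $\lambda_k$. Set $V=\lambda(s)+sU$. It takes values in a compact subset of $(a,b)$, and $\operatorname{Ker}(L-V)$ is spanned by a normalized function $\phi$. Since $k\ge2$, $\phi$ changes sign.

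Use the frame $\pi v=\langle v,\phi\rangle$, $eh=h\phi$. If $c_1=V$, the height of $G_c$ satisfies $h'(0)=0$ and
$$h^{(j)}(0)=-\langle c_j,\phi^{j+1}\rangle+(\text{terms depending only on }c_1,\dots,c_{j-1}),\qquad2\le j\le m .$$
As $\phi$ changes sign, there is a two-valued $c_2>0$ with $\langle c_2,\phi^3\rangle=0$, which gives $h''(0)=0$. For $j\ge3$, successively take for $c_j$ the multiple of $\phi^{j+1}$ which makes $h^{(j)}(0)=0$.

The family $c_j(\alpha)=c_j+\alpha_j\phi^{j+1}$, $1\le j\le m$, is flat at $\alpha=0$: the Jacobian of its jet map is triangular with nonzero diagonal. For small $\alpha$, its values lie in a compact box inside
$$\mathcal O=(a,b)\times(0,\infty)\times\mathbb R^{m-2}.$$
By multilinear interpolation, $c(\alpha)=\sum\chi_i(\alpha)o^i$, where the $o^i$ are the vertices of the box and the weights $\chi_i$ are as in Lemma 2.

Set $f_R(s)=f(Rs)/R$. As $R\to\infty$, $f_R\to bs^+-as^-$ locally uniformly. Given $o\in\mathcal O$, choose a probability density $\varrho\in C_c^\infty(\mathbb R)$ with
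$$a+(b-a)\int_0^\infty\varrho=o_1,\qquad(-1)^j(b-a)\varrho^{(j-2)}(0)=o_j\quad(2\le j\le m).$$
This is possible because $a<o_1<b$ and $o_2>0$. Integrating by parts, $\int f_R^{(j)}\varrho\to o_j$. Passing to Riemann sums, we see that for large $R$ each vertex $o^i$ is as close as we wish to a finite convex combination of values of $(f_R',\dots,f_R^{(m)})$.

Replace the vertices by these combinations. The flat point persists, and $\nu=1$ there since $L$ is symmetric. By Lemma 2, the map $Lu-f_R(u)=F(Ru)/R$ is $(1,m)$-universal. By (f-3), so is $F$. The proof of Theorem 3 (2) used only $d=1$, so it applies.

It remains to recall the classical argument for strictly convex $f$ with $\sup f'\le\lambda_2$. The difference of two preimages lies in $\operatorname{Ker}(L-V)$ for a difference quotient $V<\lambda_2$. It is thus a principal eigenfunction, and preimages are strictly ordered. Three preimages would give two strictly ordered potentials, both with principal eigenvalue zero, which is impossible. ∎

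### 3.4 Some examples

On every smooth bounded domain with $n\ge2$, each of the maps $-\Delta u-u^2$, $-\Delta u-u^3$ and $-\Delta u-e^u$ has all the singularities $A_k$, $D_k$, $E_6$, $E_7$, $E_8$, as well as all those with moduli and finite Milnor number. The restriction $n\ge2$ is necessary, since on an interval kernels have dimension at most one.

For $f(u)=\lambda u-u^3$ we have $\inf f'=-\infty$ and $\sup f'=\lambda$. The global cusp of [CDT] thus becomes $(d,m)$-universal, for any given $d$ and $m$, once $\lambda$ is large.

Finally, $L=-\Delta+\sigma(x_1\partial_2-x_2\partial_1)$ satisfies (Rot) for every $\sigma\ne0$. The proof of Theorem 3 (3) uses a single pair $(d,m)$ for each target, and compact hyperbolic sets persist under $C^1$ perturbations. Hence each compact hyperbolic set of a flow in $\mathbb R^d$ occurs, up to orbit equivalence, in the dissipative equation $u_\tau+Lu=\lambda u-u^3+g(x)$, for every large $\lambda$ and a suitable smooth $g$.

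## 4. Appendix: Products of spherical harmonics, after Adams

Give $S^2$ its invariant probability measure. Let $P_\ell$ be the Legendre polynomial and $Z_x(\xi)=P_\ell(x\cdot\xi)\in\mathcal Y_\ell$. With $B_j=\binom{2j}j$, Adams' formula ([Ad]) gives
$$\frac12\int_{-1}^1P_\ell^2P_{2j}=\frac{B_j^2B_{\ell-j}}{(2\ell+2j+1)B_{\ell+j}},\qquad0\le j\le\ell .\tag{9}$$
Item (i) below is known (see [CdV]).

**Lemma 4.** *(i) For a basis $Y_i$ of $\mathcal Y_\ell$, the products $Y_iY_j$, $i\le j$, are independent.*

*(ii) Given $N$ and $\varepsilon$, the following holds for all large even $\ell$. For any antisymmetric form $J$ on $\mathcal Y_\ell$ and any $Y_0\in\mathcal Y_\ell$, there are $Y_1,\dots,Y_N\in\mathcal Y_\ell$ orthogonal to $Y_0$ such that $J(Y_i,Y_j)=0$ and $\int Y_iY_jY_k$ is $\varepsilon$-diagonal.*

*Proof.* (i) The span of the products is invariant under rotations. By (9), it contains $\mathcal Y_{2j}$ for $0\le j\le\ell$. Its dimension is thus at least $(\ell+1)(2\ell+1)$, which is the number of products.

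(ii) Set $n_\ell=2\ell+1$, $T(x,x',x'')=\int Z_xZ_{x'}Z_{x''}$ and $\tau=T(x,x,x)$. By (9) with $j=\ell/2$ and Stirling's formula, $\tau\ge c\ell^{-2}$ for some $c>0$. The addition theorem states that $\int Z_x(\xi)Z_x(\xi')\,dx=P_\ell(\xi\cdot\xi')/n_\ell$. Also $T(x,x,x')=\tau P_\ell(x\cdot x')$, since the left side is a zonal harmonic in $x'$. Hence
$$\iiint T(x,x',x'')^2=\frac{\tau}{n_\ell^3},\qquad\iint T(x,x,x')^2=\frac{\tau^2}{n_\ell}.$$
Both quantities are $O(\tau^2/\ell)$. Choose $100N^2$ points $x_i$ independently at random. By Chebyshev's inequality, given $\varepsilon'>0$ and $\ell$ large, some choice satisfies $|T(x_i,x_j,x_k)|\le\varepsilon'\tau$ unless $i=j=k$.

Split the points into $N$ blocks of size $100N$. We successively choose $Y_j=\sum v_iZ_{x_i}$, the sum running over the $j$-th block. The requirements $Y_j\perp Y_0$ and $J(Y_j,Y_i)=0$, for $1\le i<j$, are at most $N$ linear conditions on $v\in\mathbb R^{100N}$. Let $\Pi$ be the orthogonal projection onto their solutions. For the coordinate vectors $\mathbf e_i$ we have $\sum_i|\mathbf e_i-\Pi\mathbf e_i|^2\le N$. So some $v=\Pi\mathbf e_i$ lies within $1/10$ of $\mathbf e_i$, and then $|v|\le1$ and $\sum_l v_l^3>1/2$.

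Thus $\int Y_iY_jY_k$ differs by at most $(100N)^3\varepsilon'\tau$ from a diagonal array with entries larger than $\tau/2$. It is $\varepsilon$-diagonal if $\varepsilon'$ is small in terms of $N$ and $\varepsilon$. ∎
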